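\documentclass{scrartcl}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[linesnumbered,vlined,boxed]{algorithm2e}
\let\oldnl\nl
\newcommand{\nonl}{\renewcommand{\nl}{\let\nl\oldnl}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Ai}{\mathbb{A}}
\newcommand{\Ei}{\mathbb{E}}
\newcommand{\Ki}{\mathbb{K}}
\newcommand{\Li}{\mathbb{L}}
\newcommand{\Qi}{\mathbb{Q}}
\newcommand{\Zi}{\mathbb{Z}}
\newcommand{\Kb}{\overline{\Ki}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\True}{\textnormal{\texttt{True}}}
\newcommand{\False}{\textnormal{\texttt{False}}}
\newcommand{\Test}{\textnormal{\texttt{Test}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{xmp}{Example}

\begin{document}

\title{A short proof of the quasi-linear irreducibility test in $\Ki[[x]][y]$}
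\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Poteaux and Weimann reduced the irreducibility of a square-free
  polynomial $F\in\Ki[[x]][y]$ to two univariate irreducibility tests,
  in time quasi-linear in its degree and discriminant valuation. Here
  $\Ki$ is perfect and its characteristic is zero or exceeds $\deg(F)$.
  We give a short self-contained proof, which follows the leading terms
  of polynomials at a single root of $F$. Lagrange interpolation and
  one Euclidean division take the place of the Newton-Puiseux algorithm
  and of the theory of key polynomials. The truncation bound comes from
  differentiating an expansion of $F$.
\end{abstract}

\section{Introduction}

\paragraph{Context and main result.} Let $\Ki$ be a perfect field and
let $F\in\Ki[[x]][y]$ be square-free of degree $d\ge1$ in $y$. We
suppose throughout that
\begin{center}
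  \emph{the integers $1,\ldots,d$ are invertible in $\Ki$.}
\end{center}
Write $F'=\partial F/\partial y$, and let $\delta$ be the
$x$-valuation of $\operatorname{Res}_y(F,F')$. Our purpose is a simple
proof of the following result \cite[Theorem 1]{PW}, where $\Ot$ omits
logarithmic factors.

\begin{thm}[Poteaux and Weimann]\label{thm:main}
  A Las Vegas algorithm decides whether $F$ is irreducible in
  $\Ki[[x]][y]$ using an expected $\Ot(\delta+d)$ operations in $\Ki$
  and two univariate irreducibility tests of degree at most $d$ over
  $\Ki$. When $F$ is Weierstrass, that is monic with $F(0,y)=y^d$, it
  needs only $\Ot(\delta)$ operations and one test.
\end{thm}

The two tests have the same form as in \cite[Section 7.4]{PW} and are
counted in the same way. The first concerns a polynomial
$P_0\in\Ki[y]$ of some degree $\ell\le d$. The second concerns a
polynomial of degree at most $d/\ell$ with coefficients in
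$\Ki[y]/(P_0)$. Each of them thus asks whether an algebra of degree at
most $d$ over $\Ki$ is a field; see also Section \ref{sec:conc}.

\paragraph{Main ideas.} The algorithm is that of \cite{PW}, with
lighter update formulas. It expands $F$ in terms of approximate roots,
builds a tower of residue algebras, and asks at the very end whether
the last one is a field. The simplification lies in the proof, which
has three ingredients.
\begin{enumerate}
\item If the last algebra is a field, then leading terms never cancel
  when the expansion of a polynomial of degree $<d$ is evaluated at a
  root $\alpha$ of $F$. Hence $\alpha$ has degree $d$.
\item If $F$ is irreducible, Lagrange interpolation shows that a
  polynomial of degree $<d$ which is small at $\alpha$ has small
  coefficients. We apply this to the remainder modulo $F$ of a high
  power of a suitable polynomial. This shows at once that $F$ has a
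  single slope and a single residual factor, with no factorisation to
  lift.
\item Differentiating the expansion of $F$ gives a lower bound for
  $\delta$. It controls both the precision and the size of the residue
  algebras, whether or not $F$ is irreducible.
\end{enumerate}
We take for granted only textbook fast polynomial arithmetic and the
fact that the valuation of $\Ki((x))$ extends uniquely to an algebraic
closure.

\paragraph{Related results.} Approximate roots are due to Abhyankar and
Moh \cite{AM}; see \cite{Pop} for a survey. Abhyankar \cite{Ab89} used
them to test irreducibility when $\Ki$ is algebraically closed. The
proofs of Theorem \ref{thm:main} in \cite{PW,PWb} start from the
rational Newton-Puiseux algorithm \cite{Du89}. They transfer its data
first to minimal polynomials of truncated Puiseux series, then to
approximate roots, and finally to products of fields. Their truncation
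bounds and several subroutines come from \cite{PW17}. None of these
steps is needed here. A second route shows that approximate roots are
key polynomials. It rests on the higher order Newton polygons of
\cite{GMN} in \cite{PW22}, and on MacLane-Vaqui\'e chains and residual
polynomial operators in \cite{AGNPRW}. Those papers cover more general
valued fields and also treat factorisation. A nearly linear approximate
factorisation of plane curve germs is given in \cite{HL}.

Several of our tools are borrowed. The statement of Theorem
\ref{thm:key} is known in the language of key polynomials
\cite{FGMN,PW22,AGNPRW}. In its proof, maximising the value at a root
is an idea of Okutsu \cite{Ok}. Step 1 is the usual check that a
truncation is a valuation \cite{Ma,DMS}, and Step 3 is the
Tschirnhausen iteration of \cite{AM}. Step 2 adapts the classical
device of taking high powers to compare a norm with its spectral norm.
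The B\'ezout normalisation in Lemma \ref{lem:adjoin} is Duval's
\cite{Du89}, and the precision $2\delta/d$ appears in \cite{BNS,PW}. Our
contribution is the direct argument outlined above, in particular Step
2 and the proof of Lemma \ref{lem:bound}.

\paragraph{Organisation.} Section \ref{sec:lt} sets up leading terms,
and Section \ref{sec:key} proves the one property of approximate roots
that we need. Section \ref{sec:test} describes the test and shows that
it is correct. We bound its cost in Section \ref{sec:comp} and close
with two comments in Section \ref{sec:conc}.

\section{Leading terms}\label{sec:lt}

\paragraph{Classical definitions.} Let $\Omega\supset\Kb$ be an
algebraic closure of $\Ki((x))$, and let $v$ be the unique extension to
$\Omega$ of the $x$-valuation. By uniqueness, conjugates over
$\Ki((x))$ have the same valuation. The value group is $\Qi$ and the
residue field is $\Kb$. Fix compatible roots $x^{1/n}\in\Omega$, and
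call \emph{monomial} any element $cx^\gamma$ with $c\in\Kb^\times$ and
$\gamma\in\Qi$. Each $\xi\in\Omega^\times$ has a \emph{leading term}
$\lt(\xi)$, the unique monomial such that $v(\xi-\lt(\xi))>v(\xi)$. We
set $\lt(0)=0$. The map $\lt$ is multiplicative, and sums obey the
following rule.
\begin{itemize}
\item[(S)] Consider a finite or convergent sum of elements of valuation
  $\ge\gamma$, and add up the leading terms of those of valuation
  exactly $\gamma$. If the result is non zero, it is the leading term
  of the sum. Otherwise the sum has valuation $>\gamma$.
\end{itemize}

\paragraph{Adjoining a monomial.} Let $\Ki\subset\Li\subset\Kb$ be a
field and let $t$ be a monomial with $v(t)>0$. We write
$\Li t^\Zi=\{ct^j : c\in\Li,\ j\in\Zi\}$.

\begin{lem}\label{lem:adjoin}
  Let $u$ be a monomial with $v(u)=\frac mq\,v(t)$, where $q>0$ and
  $sq-s'm=1$ for some integers $s,s'$. Let $P$ be the minimal
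  polynomial over $\Li$ of $z=u^q/t^m\in\Kb^\times$. Put $r=q\deg P$
  and $\tau=t^su^{-s'}$. Then
  \begin{equation}\label{eq:tau}
    t=z^{s'}\tau^q,\qquad u=z^s\tau^m,
  \end{equation}
  and $1,u,\ldots,u^{r-1}$ is a basis of $\Li(z)[\tau^{\pm1}]$ over
  $\Li[t^{\pm1}]$. In particular, the minimal polynomial of $u$ over
  $\Li(t)$ is
  \begin{equation}\label{eq:Pi}
    \Pi(Y)=t^{m\deg P}\,P(Y^q/t^m).
  \end{equation}
\end{lem}

\begin{proof}
  Substitution gives \eqref{eq:tau}. As $\tau$ is transcendental over
  $\Kb$, the first formula shows that $\Li(z)[\tau^{\pm1}]$ is free of
  rank $r$ over $\Li[t^{\pm1}]$. The polynomial $\Pi$ is monic of
  degree $r$, vanishes at $u$ and has an invertible constant term. So
  the span of $1,\ldots,u^{r-1}$ is a subring containing $u^{\pm1}$,
  hence $z$ and $\tau^{\pm1}$. Finally, $r$ generators of a free module
  of rank $r$ form a basis.
\end{proof}

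\section{Approximate roots of an irreducible polynomial}\label{sec:key}

From now on $F$ is monic; the general case is reduced to this one in
Section \ref{ssec:proof}. The $d$ roots $\beta\in\Omega$ of $F$ are
then distinct, they satisfy $v(\beta)\ge0$, and
\begin{equation}\label{eq:delta}
  \delta=\sum_{\beta}v(F'(\beta)).
\end{equation}
We fix one root $\alpha$. For $h\in\Ki((x))[y]$, we abbreviate
$v(h):=v(h(\alpha))$ and $\lt(h):=\lt(h(\alpha))$.

\subsection{Definitions and main result}

Let $N\ge2$ divide $d$. The \emph{$N$-th approximate root} of $F$ is
the monic polynomial $\psi$ of degree $d/N$ such that
$\deg(F-\psi^N)<d-d/N$. This condition says that
\begin{equation}\label{eq:approx}
  y^{d/N}\psi(1/y)\equiv\big(y^dF(1/y)\big)^{1/N}\pmod{y^{d/N+1}}.
\end{equation}
So $\psi$ exists, is unique, lies in $\Ki[[x]][y]$, and its formation
commutes with reduction modulo $x^n$. The condition also means that
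$\psi^{N-1}$ has coefficient zero in the $\psi$-adic expansion of $F$.

Let $V$ be the space of polynomials in $\Ki((x))[y]$ of degree $<d/N$.
Let $\phi$ be monic of degree $d/N$ with $\phi(\alpha)\ne0$. For
$h=\sum h_i\phi^i$ with $h_i\in V$, put
\[
  \mu(h)=\min_i v(h_i\phi^i),\qquad
  \bar h=\sum_{i\,:\,v(h_i\phi^i)=\mu(h)}\lt(h_i)\,Y^i .
\]
We call $\bar h$ the \emph{initial form} of $h$ with respect to $\phi$.

\begin{thm}\label{thm:key}
  Suppose that $F$ is irreducible, and that $\lt(V)=\Li t^\Zi$ for some
  $\Li$ and $t$ as in Section \ref{sec:lt}. Then the initial form of
  $F$ with respect to $\psi$ has degree $N$ and is a power of the
  minimal polynomial of $\lt(\psi)$ over $\Li(t)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:key}}

Let $v_x(h)$ be the least valuation of a coefficient of $h$. If
$\deg h<d$, Lagrange's formula reads
$h=\sum_\beta\frac{h(\beta)}{F'(\beta)}\,\frac{F}{y-\beta}$. Here
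$v(h(\beta))=v(h)$ because the roots are conjugate, and
$v(F'(\beta))\le\delta$ by \eqref{eq:delta}. Therefore
\begin{equation}\label{eq:lagrange}
  v_x(h)\ge v(h)-\delta\qquad\text{whenever }\deg h<d.
\end{equation}
In particular, $v(\phi)\le\delta$ for every monic
$\phi\in\Ki((x))[y]$ of degree $d/N$. As $v$ is discrete on
$\Ki((x))(\alpha)$, these values have a maximum $\gamma$. Call $\phi$
\emph{optimal} if $v(\phi)=\gamma$. We prove the statement for every
optimal $\phi$ in place of $\psi$, and then show that $\psi$ is
optimal.

So let $\phi$ be optimal. Then $\lt(\phi)\notin\Li t^\Zi$, since
otherwise subtracting an element of $V$ from $\phi$ would increase its
value.

\paragraph{Step 1: initial forms are multiplicative.} Let $a,b\in V$ be
non zero, and write $ab=c+c'\phi$ with $c,c'\in V$. Suppose that
$v(c'\phi)\le v(ab)$. Rule (S) applied to $c'\phi=ab-c$ then gives
$\lt(c'\phi)\in\Li t^\Zi$, whence $\lt(\phi)\in\Li t^\Zi$, which is
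false. Thus
\[
  v(c'\phi)>v(ab)\qquad\text{and}\qquad\lt(c)=\lt(a)\lt(b).
\]
Now let $g,h$ be non zero, and split in this way each product $g_ih_j$
in $gh=\sum g_ih_j\phi^{i+j}$. All resulting terms have value at least
$\mu(g)+\mu(h)$. Equality holds only for the terms $c\,\phi^{i+j}$ with
$i$ occurring in $\bar g$ and $j$ in $\bar h$. Since
$\bar g\bar h\ne0$, rule (S) gives
\[
  \mu(gh)=\mu(g)+\mu(h)\qquad\text{and}\qquad
  \overline{gh}=\bar g\,\bar h.
\]

\paragraph{Step 2: the initial form of $F$.} Let $\Pi$ be the minimal
polynomial of $\lt(\phi)$ over $\Li(t)$, and let $r$ be its degree. By
\eqref{eq:Pi}, its coefficient of $Y^i$ lies in $\Li t^\Zi=\lt(V)$ and
is either zero or of valuation $(r-i)\gamma$. Lifting these
coefficients to $V$ yields a polynomial
$\Phi=\phi^r+\sum_{i<r}c_i\phi^i$ with $\mu(\Phi)=r\gamma$ and
$\bar\Phi=\Pi$. As $\Pi(\lt(\phi))=0$, rule (S) gives
$v(\Phi)>\mu(\Phi)$.

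Divide a power of $\Phi$ by $F$:
\[
  \Phi^M=AF+C,\qquad\deg C<d.
\]
Evaluation at $\alpha$ shows that $v(C)=Mv(\Phi)$. Put
$\kappa=\min_{j<d}\mu(y^j)$, which does not depend on $M$. For $M$
large enough, \eqref{eq:lagrange} gives
\[
  \mu(C)\ \ge\ v_x(C)+\kappa\ \ge\ Mv(\Phi)-\delta+\kappa\ >\
  M\mu(\Phi)=\mu(\Phi^M).
\]
So $AF$ and $\Phi^M$ have the same initial form, that is
$\bar A\,\bar F=\Pi^M$.

The inequality $\deg\bar h\le\frac Nd\deg h$ holds for all $h\ne0$, and
it is an equality for $h=AF$. It is therefore an equality for $h=F$.
Hence $\bar F$ has degree $N$, and it is monic because $F$ is. Being a
monic divisor of $\Pi^M$ in $\Li(t)[Y]$, it is a power of $\Pi$.

\paragraph{Step 3: $\psi$ is optimal.} Choose an optimal $\phi$ for
which $\deg(F-\phi^N)$ is least. Write $F=\sum a_i\phi^i$ with
$a_i\in V$, and put $c=a_{N-1}/N$. By Step 2 we have $\mu(F)=N\gamma$,
so $v(c)\ge\gamma$ and $\phi+c$ is optimal too. If $c\ne0$, then
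$F-\phi^N$ has the degree of $c\,\phi^{N-1}$, whereas
\[
  F-(\phi+c)^N=\sum_{i\le N-2}\Big(a_i-\binom Ni c^{N-i}\Big)\phi^i
\]
has smaller degree. Hence $c=0$, which means that $\phi=\psi$.
\hfill$\square$

\section{The irreducibility test}\label{sec:test}

\subsection{The algorithm}

\paragraph{$\Psi$-adic expansions.} Suppose that $F(0,y)=P_0^{N_1}$
with $P_0\in\Ki[y]$ monic and irreducible of degree $\ell$, and put
$\Li_0=\Ki[y]/(P_0)$. The algorithm produces integers $N_1>N_2>\cdots$,
each dividing the previous one. Let $\psi_0=x$. For $k\ge1$, let
$\psi_k$ be the $N_k$-th approximate root of $F$, with $\psi_k=F$ if
$N_k=1$.

By expanding successively in powers of $\psi_k,\ldots,\psi_0$, we write
any $h\in\Ki((x))[y]$ uniquely as a sum of \emph{terms}
$c_B\Psi^B=c_B\,\psi_0^{b_0}\cdots\psi_k^{b_k}$. Here $c_B\in\Ki[y]$ is
non zero of degree $<\ell$, and
\begin{equation}\label{eq:range}
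  b_0\in\Zi,\qquad 0\le b_j<N_j/N_{j+1}\quad(0<j<k),\qquad b_k\ge0.
\end{equation}
We have $\deg h<d/N_k$ if and only if $b_k=0$ in all terms. For $F$
itself and $N_k>1$, we get
\begin{equation}\label{eq:exp}
  F=\psi_k^{N_k}+\sum_{b_0\ge0,\ b_k\le N_k-2}c_B\Psi^B,
\end{equation}
and the sum is not empty because $F$ is square-free.

\paragraph{Weights.} Put $\gamma_0=1$ and, recursively,
\begin{equation}\label{eq:gamma}
  \gamma_k=\min\ \frac{b_0\gamma_0+\cdots+b_{k-1}\gamma_{k-1}}{N_k-b_k}
  \ \ge 0,
\end{equation}
where the minimum is over the terms of the sum in \eqref{eq:exp}. The
\emph{weight} of a term is $b_0\gamma_0+\cdots+b_k\gamma_k$. All terms
of $F$ thus have weight at least $N_k\gamma_k$. Those of weight exactly
$N_k\gamma_k$, including $\psi_k^{N_k}$, are called \emph{critical}.

\medskip
A monic polynomial over a ring is called \emph{admissible} if its
constant term and its discriminant are invertible. In line \ref{l:R}
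below, $c_B$ stands for its class in $\Li_0$.

\medskip
\begin{algorithm}[H]
  \nonl\TitleOfAlgo{\Test($F$)}
  \KwIn{$F\in\Ki[[x]][y]$ monic and square-free.}
  \KwOut{whether $F$ is irreducible.}
  \lIf{$F(0,y)$ is not $P_0^{N_1}$ with $P_0$ monic
    irreducible}{\Return{\False}}\label{l:first}
  $\Li\gets\Li_0$, $e\gets1$, $\lambda_0\gets1$, $k\gets1$\;
  \While{$N_k>1$}{
    compute $\gamma_k$ and the critical terms of
    \eqref{eq:exp}\label{l:crit}\;
    write $e\gamma_k=m/q$ with $sq-s'm=1$ and $0\le s'<q$\;
    $R\gets\sum_{\text{critical}}c_B\,\lambda_0^{b_0}\cdots
    \lambda_{k-1}^{b_{k-1}}\,Y^{b_k}\in\Li[Y]$\label{l:R}\;
    find an admissible $P\in\Li[Z]$ and $N_{k+1}$ with
    $R=P(Y^q)^{N_{k+1}}$; if there are none,
    \Return{\False}\label{l:P}\;
    $\Li\gets\Li[Z]/(P)$, $z\gets Z\bmod P$\label{l:ext}\;
    $\lambda_j\gets\lambda_j\,z^{s'e\gamma_j}$ for $j<k$,
    $\lambda_k\gets z^s$\label{l:upd}\;
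    $e\gets qe$, $k\gets k+1$\;
  }
  \Return{\True{} if $\Li$ is a field, else \False}\label{l:last}\;
\end{algorithm}
\medskip

At every stage $\Li$ is a product of fields, and $e\gamma_j$ is an
integer for $j<k$. The pair $(P,N_{k+1})$ is unique, as one sees in
each factor of $\Li$. By \eqref{eq:exp}, $R$ has no term in
$Y^{N_k-1}$, so it is not of the form $(Y-z)^{N_k}$ with $z$
invertible. Hence $N_k/N_{k+1}=q\deg P\ge2$, and the loop is entered at
most $\log_2d$ times.

\begin{thm}\label{thm:correct}
  \Test$(F)$ returns \True{} if and only if $F$ is irreducible.
\end{thm}

\begin{xmp}
  Here is a variation on \cite[Example 3]{PW}. Take $\Ki=\Qi$ and
  \[
    F=\big((y^2-x^3)^2+x^8\big)^2-c\,x^{14}(y^2-x^3),\qquad
    c\in\Qi^\times.
  \]
  With $i^2=-1$, the three passes give
  \[
    \begin{array}{c|c|c|c|c|c}
      k & N_k & \psi_k & \gamma_k & q & R\\\hline
      1 & 8 & y & 3/2 & 2 & (Y^2-1)^4\\
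      2 & 4 & y^2-x^3 & 4 & 1 & (Y^2+1)^2\\
      3 & 2 & \psi_2^2+x^8 & 9 & 1 & Y^2-ci
    \end{array}
  \]
  The last algebra is $\Qi(i)[Z]/(Z^2-ci)$. So $F$ is irreducible for
  $c=1$, and it is reducible for $c=2$ since $2i=(1+i)^2$.
\end{xmp}

\subsection{Proof of Theorem \ref{thm:correct}}

By Gauss's lemma, we may study irreducibility over $\Ki((x))$. Let
$P_0$ be the minimal polynomial over $\Ki$ of the residue of $\alpha$.
If $F$ is irreducible, then $v(P_0(\beta))=v(P_0(\alpha))>0$ for every
root $\beta$, so $F(0,y)$ is a power of $P_0$. We may therefore assume
that line \ref{l:first} is passed. The residue of $\alpha$ then embeds
$\Li_0$ in $\Kb$, and $\lt(c_B)$ is the class of $c_B$ in $\Li_0$.

Consider the following property of the variables, at the moment when
the condition $N_k>1$ is examined.
\begin{itemize}
\item[$(I_k)$] The algebra $\Li$ is a field. For some
  $\Li_0$-embedding $\Li\subset\Kb$ and some monomial $t$ of valuation
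  $1/e$, we have $\lt(\psi_j)=\lambda_j\,t^{e\gamma_j}$ for all $j<k$.
  Moreover the monomials $\lt(\Psi^B)$, with $B$ as in
  \eqref{eq:range} and $b_k=0$, form an $\Li_0$-basis of
  $\Li[t^{\pm1}]$.
\end{itemize}
Property $(I_1)$ holds with $t=x$.

Assume $(I_k)$, and let $a\ne0$ belong to the space $V$ of polynomials
of degree $<d/N_k$. The value at $\alpha$ of each term of $a$ has
valuation equal to its weight, and the leading terms cannot cancel. By
(S), $v(a)$ is the least weight of a term of $a$, and $\lt(a)$ is the
sum of the $\lt(c_B\Psi^B)$ of that weight. Conversely, every element
of $\Li t^\Zi$ is such a sum, since the basis consists of monomials.
Thus
\begin{equation}\label{eq:H}
  a(\alpha)\ne0\ \text{ for all }a\in V\setminus\{0\},
  \qquad\text{and}\qquad\lt(V)=\Li t^\Zi.
\end{equation}
If $N_k>1$, apply this description to the coefficients $a_i\in V$ of
$F=\sum a_i\psi_k^i$. Writing $R=\sum R_iY^i$, we get
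\begin{equation}\label{eq:R}
  \gamma_k=\min_{i<N_k}\frac{v(a_i)}{N_k-i},\qquad
  R^*:=\sum_{v(a_i)=(N_k-i)\gamma_k}\lt(a_i)\,Y^i
  =\sum_{R_i\ne0}R_i\,t^{(N_k-i)m/q}\,Y^i.
\end{equation}
In particular, for $P$ monic and $\Pi$ given by \eqref{eq:Pi}, the
polynomial $R$ is a power of $P(Y^q)$ if and only if $R^*$ is a power
of $\Pi$.

\begin{lem}\label{lem:step}
  If $(I_k)$ holds and line \ref{l:P} finds an irreducible $P$, then
  $(I_{k+1})$ holds.
\end{lem}

\begin{proof}
  As $R(0)\ne0$, we have $v(a_0)=N_k\gamma_k$. Consider the relation
  $\sum a_i(\alpha)\psi_k(\alpha)^i=0$. If $v(\psi_k)<\gamma_k$, the
  summand $i=N_k$ is the only one of least valuation. If
  $v(\psi_k)>\gamma_k$, the same holds for $i=0$. Both cases are
  impossible, so $v(\psi_k)=\gamma_k$. By (S), $u=\lt(\psi_k)$ is then
  a root of $R^*$, and hence $u^q/t^m$ is a root of $P$. Embed
  $\Li[Z]/(P)$ in $\Kb$ by $z\mapsto u^q/t^m$. Lemma \ref{lem:adjoin}
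  gives $(I_{k+1})$ with $\tau$ in place of $t$. Indeed
  $r=N_k/N_{k+1}$, and line \ref{l:upd} is the substitution
  \eqref{eq:tau}.
\end{proof}

Suppose that the algorithm returns \True. All the algebras $\Li$ are
contained in the last one, so they are fields and all the polynomials
$P$ are irreducible. By Lemma \ref{lem:step}, $(I_k)$ holds when
$N_k=1$. By \eqref{eq:H}, no non zero polynomial of degree $<d$
vanishes at $\alpha$. Hence $F$ is irreducible.

Conversely, suppose that $F$ is irreducible and that $(I_k)$ holds with
$N_k>1$. By \eqref{eq:H}, Theorem \ref{thm:key} applies. The initial
form $\bar F$ with respect to $\psi_k$ thus has degree $N_k$, and it is
a power of the polynomial $\Pi$ that Lemma \ref{lem:adjoin} attaches to
$\lt(\psi_k)$. As $\Pi(0)\ne0$, the minimum of the $v(a_i\psi_k^i)$ is
reached at both $i=0$ and $i=N_k$. By \eqref{eq:R}, this forces
$v(\psi_k)=\gamma_k$ and $\bar F=R^*$. So $R$ is a power of $P(Y^q)$,
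where $P$ is the minimal polynomial over $\Li$ of an element of
$\Kb^\times$. This $P$ is admissible and irreducible, and $(I_{k+1})$
follows from Lemma \ref{lem:step}. By induction, the algorithm reaches
line \ref{l:last} with a field. \hfill$\square$

\section{Complexity. Proof of Theorem \ref{thm:main}}\label{sec:comp}

\subsection{Complexity model}

As in \cite{PW}, the cost is the number of operations in $\Ki$ on an
algebraic RAM. We use the following facts from
\cite[Chapters 8, 9 and 11]{GG}. Over a commutative ring, $\Ot(n)$
operations suffice to multiply polynomials of degree $n$, to divide
them by a monic polynomial, or to expand them in its powers. The same
bound holds for the first $n$ terms of the inverse of a series with
constant term $1$. Up to a factor $\log N$, it also holds for the
$N$-th root of such a series when $N$ is invertible. Over a field,
extended gcds in degree $n$ cost $\Ot(n)$ too.

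We store $\Li$ as $\Li_0[T]/(Q)$ and write $D=\deg Q$. Then $N_1=eDN_k$
between two passes, so $\ell D\le d$. An operation in $\Li$, including
a test of invertibility, costs $\Ot(\ell D)$ operations in $\Ki$.

\subsection{Truncation bounds}

\begin{lem}\label{lem:bound}
  In every pass, $N_k\gamma_k\le2\delta/d$. At every stage,
  $D\le\delta/d+1$. If $F$ is Weierstrass, then $\delta\ge d-1$.
\end{lem}

\begin{proof}
  Let $\beta$ be any root of $F$. By induction on $j$, we have
  $v(\psi_j(\beta))\ge\gamma_j$ for all $j\le k$. Otherwise, in the
  expansion \eqref{eq:exp} of rank $j$, the term $\psi_j^{N_j}$ would
  be the only one of least valuation at $\beta$, contradicting
  $F(\beta)=0$.

  Now differentiate \eqref{eq:exp} with respect to $y$. Each term has
  weight at least $N_k\gamma_k$, and each product given by the Leibniz
  rule has lost at most one factor $\psi_j$, with $j\ge1$. So
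  $v(F'(\beta))\ge N_k\gamma_k-\max(\gamma_1,\ldots,\gamma_k)$, and
  \eqref{eq:delta} yields
  \begin{equation}\label{eq:bound}
    N_k\gamma_k\le\delta/d+\max(\gamma_1,\ldots,\gamma_k).
  \end{equation}
  Since $N_k\ge2$, induction on $k$ gives $\gamma_k\le\delta/d$. The
  first claim follows.

  The other claims are trivial if $N_1=1$. Otherwise
  $\psi_1\equiv P_0$ and $F\equiv\psi_1^{N_1}$ modulo $x$, so
  $\gamma_1>0$. Hence $\gamma_1\ge1/q_1$, where $q_1\le N_1$ is the
  first value of $q$, and \eqref{eq:bound} gives
  $(N_1-1)/q_1\le\delta/d$. We conclude from $D\le N_1/q_1$ and, in the
  Weierstrass case, from $N_1=d$.
\end{proof}

\subsection{Primitive elements}

The trace formulas below are classical; see for instance \cite{Ro}. We
give the proof because $\Ki$ may have as few as $d+1$ elements.

\begin{lem}\label{lem:prim}
  Let $\Ei$ be a finite extension of $\Ki$. Let
  $\Ai=(\Ei[T]/(Q))[Z]/(P)$, with $Q$ and $P$ monic, be a product of
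  fields, of dimension $D\le d$ over $\Ei$. With an expected
  $\Ot(D^2)$ operations in $\Ei$, we can either certify that $\Ai$ is
  not a field, or find an isomorphism $\Ai\simeq\Ei[W]/(\chi)$. Applying
  it to an element costs $\Ot(D^2)$ operations.
\end{lem}

\begin{proof}
  Let $\sigma_1,\ldots,\sigma_D$ be the $\Ei$-morphisms from $\Ai$ to
  $\overline{\Ei}$. They are linearly independent and their sum is the
  trace $\Tr$. A product in $\Ai$ costs $\Ot(D)$. Newton's identities
  for $P$ and $Q$ give the traces of the basis elements $T^iZ^j$ within
  $\Ot(D^2)$.

  Draw $\theta\in\Ai$ with independent uniform coordinates in
  $\{0,\ldots,d\}$. Compute $\Tr(\theta^j)$ for $j\le D$, and deduce
  $\chi=\prod_i(W-\sigma_i(\theta))$ by Newton's identities. There are
  three cases.
  \begin{itemize}
  \item If $\chi$ is square-free, then $\theta$ generates $\Ai$. Any
    $a\in\Ai$ equals $g(\theta)/\chi'(\theta)$, where
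    $g=\sum_i\sigma_i(a)\,\chi/(W-\sigma_i(\theta))$ is the polynomial
    part of $\chi\cdot\sum_{j<D}\Tr(a\theta^j)W^{-j-1}$.
  \item If $\chi$ is not a power of its square-free part, then $\Ai$ is
    not a field.
  \item Otherwise, draw again.
  \end{itemize}
  In the last case, $\{1,\ldots,D\}$ splits into $j\le D/2$ blocks of
  equal size, on each of which $\sigma_i(\theta)$ is constant. A given
  partition imposes $D-j$ independent linear conditions on the
  coordinates, so it occurs with probability at most $(d+1)^{j-D}$.
  There are at most $D^{D-j-1}$ such partitions. Indeed, if we list the
  blocks one after another, each starting with the least unused index,
  then these $j$ entries and the very last one are forced. Summing over
  $j$, we draw again with probability at most
  $\frac{D}{2(d+1)}<\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}

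\paragraph{Reduction to the monic case.} If $F$ is irreducible, then one
of its coefficients is a unit and all its roots have the same
valuation. So its leading coefficient or its constant coefficient is a
unit, and we return \False{} if neither is. If only the constant
coefficient is a unit, we replace $F$ by $y^dF(1/y)$. This preserves
the degree, irreducibility and the discriminant. It does not increase
$\delta$, since the resultant is, up to sign, the discriminant times
the leading coefficient. Finally we divide by the leading coefficient,
at a cost $\Ot(dn)$ whenever $F$ is needed modulo $x^n$.

\paragraph{Cost of the algorithm.} By Theorem \ref{thm:correct}, it
remains to run \Test. Line \ref{l:first} takes a square-free part, a
power and one irreducibility test, for $P_0$. Line \ref{l:last} is the
second test, for $Q$ over $\Li_0$, of degree $D\le d/\ell$. We may
return \False{} as soon as some $\Li$ is found not to be a field, since
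this does not change the output. One pass of the loop is carried out as
follows.

\emph{Line \ref{l:crit}.} For $n=1,2,4,\ldots$, compute
$\psi_1,\ldots,\psi_k$ by \eqref{eq:approx}, and then the expansion
\eqref{eq:exp}, over the ring $\Ki[x]/(x^n)$. This costs $\Ot(dn)$ and
gives exactly the terms with $b_0<n$. For any other term, the quotient
in \eqref{eq:gamma} is at least $n/N_k$. So we stop when a known term
has a quotient $<n/N_k$, and we then know $\gamma_k$ and all the
critical terms. This happens as soon as $n>N_k\gamma_k$. By Lemma
\ref{lem:bound} we have $n\le4\delta/d+1$, and the cost is
$\Ot(\delta+d)$.

\emph{Lines \ref{l:R} and \ref{l:upd}.} A critical term is determined
by $(b_1,\ldots,b_k)$, so there are at most $d/\ell+1$ of them. By
Lemma \ref{lem:bound}, all exponents are polynomially bounded in
$\delta+d$. Binary powering thus costs $\Ot(\ell D)$ for each term and
each $\lambda_j$, hence $\Ot(dD)$ in total.

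\emph{Line \ref{l:P}.} Check that $R(0)$ is invertible and that
$R=S(Y^q)$ for some $S\in\Li[Z]$. Compute $P=S/\gcd(S,S')$ as if $\Li$
were a field. Whenever an element is compared with zero, check that it
is zero or invertible; if it is neither, $\Li$ is not a field and we
stop. Otherwise the computation is valid in every factor of $\Li$, so
$P$ is admissible and is the only candidate. It remains to check that
$S$ is a power of $P$. The cost is $\Ot(N_k\ell D)\subset\Ot(d)$.

\emph{Line \ref{l:ext}.} Apply Lemma \ref{lem:prim} with $\Ei=\Li_0$,
and convert $z,\lambda_0,\ldots,\lambda_{k-1}$. For the new value of
$D$, the expected cost is $\Ot(\ell D^2)\subset\Ot(dD)$.

By Lemma \ref{lem:bound}, $dD\le\delta+d$. As there are at most
$\log_2d$ passes, the expected total is $\Ot(\delta+d)$. If $F$ is
Weierstrass, then $P_0=y$ needs no test and $d\le\delta+1$.
\hfill$\square$

\section{Further comments}\label{sec:conc}

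\paragraph{The field of the second test.} If $\ell=1$, for instance when
$F$ is Weierstrass, the polynomial $Q$ has its coefficients in $\Ki$.
If $\ell>1$ they lie in $\Li_0$, exactly as in \cite[Section 7.4]{PW}.
To submit a polynomial of $\Ki[W]$ instead, one can apply Lemma
\ref{lem:prim} once more, with $\Ei=\Ki$ and $\Ai=\Li$. This takes
$\Ot(\ell^2D^2)$ further operations, which may exceed $\Ot(\delta+d)$
when $\ell$ is large. Neither \cite{PW} nor Theorem \ref{thm:main}
includes this conversion.

\paragraph{Absolute irreducibility.} Over $\Kb$, algorithm \Test{} may
return \False{} as soon as $F(0,y)$ has two distinct roots or some $P$
has degree $>1$. Until then all computations take place in $\Ki$, and
neither Lemma \ref{lem:prim} nor a univariate test is used.
Irreducibility in $\Kb[[x]][y]$ is thus decided deterministically within
the same bounds, which recovers \cite[Theorem 2]{PW}.

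\end{document}
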